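\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\Tc}{\mathrm{Tc}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\odd}[1]{[#1\text{ odd}]}

\title{Plane Partitions Fixed by Any Group\\ of Promotions and Symmetries}
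\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Promotion, complementation and transposition generate a finite group acting on the plane partitions in a box. Theorems of Rhoades and Hopkins count the fixed points of each element of this group. We count the fixed points of each subgroup. The answer is a product formula except for one family of subgroups, where it is a sum of two products and does not split into rational linear factors. We also prove, for all heights, Hopkins's three cyclic sieving conjectures for rowmotion on triangular posets. The proofs identify plane partitions with the points of a transverse linear section of a determinantal variety, on which all three operators act linearly.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Plane partitions, promotion and symmetries}

Fix $a,b,m\geq 1$, and put $N:=a+b$ and $\zeta:=e^{2\pi\ii/N}$. Let $\PP^m(a\times b)$ be the set of $a\times b$ arrays with entries in $\{0,\dots,m\}$ whose rows and columns weakly decrease. Its cardinality is MacMahon's number
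\[M(a,b,m):=\prod_{i=1}^a\prod_{j=1}^b\frac{i+j+m-1}{i+j-1}.\]

We use the operators of Hopkins~\cite{Hop}, with his conventions. To \emph{toggle} an entry $\pi_{i,j}$ is to replace it by $\min(\pi_{i-1,j},\pi_{i,j-1})+\max(\pi_{i+1,j},\pi_{i,j+1})-\pi_{i,j}$, where a missing entry counts as $m$ in the minimum and as $0$ in the maximum. \emph{Promotion} $\Pro$ toggles every entry once, in increasing order of $j-i$. \emph{Complementation} is $\Co(\pi)_{i,j}:=m-\pi_{a+1-i,b+1-j}$. When $a=b=n$ we also have \emph{transposition} $\Tp$, and we put $\Tc:=\Tp\cdot\Co$.

The operators $\Pro$ and $\Co$ give an action of the dihedral group of order $2N$, and $\Tc$ is an involution commuting with both. Let $G$ be this dihedral group if $a\neq b$, and its direct product with $\langle\Tc\rangle$ if $a=b$. We identify the signs $\pm$ with $\pm1$, and write
\[\Co_+:=\Co,\qquad \Co_-:=\Co\cdot\Pro,\qquad \Tp_+:=\Tp,\qquad \Tp_-:=\Tp\cdot\Pro.\]

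\subsection{Known fixed point enumerations}

Rhoades~\cite{Rho} proved that promotion exhibits the cyclic sieving phenomenon of Reiner, Stanton and White~\cite{RSW}, and he counted the fixed points of $\Co\cdot\Pro^k$. Hopkins~\cite[Theorems 1.7 and 1.8]{Hop} treated the remaining elements of $G$. So every \emph{cyclic} subgroup of $G$ has a product formula for its number of fixed points. The subgroups of $\langle\Co,\Tp\rangle$ give five of Stanley's ten symmetry classes~\cite{Sta}, and these have product formulas too. Recent work on the subgroups of $\langle\Pro,\Tc\rangle$ is discussed in Section~\ref{sec:introrow}.

Counting the fixed points of elements determines the permutation character of $G$. To determine the action itself, and so the number of plane partitions with each possible stabilizer, one needs the fixed points of all subgroups. The closest result we know is due to Purbhoo~\cite{Pur2}, and concerns \emph{standard} tableaux of rectangular shape. He used the Wronski map to express the fixed points of dihedral subgroups in terms of ribbon tableaux. He also asked whether his approach extends to semistandard tableaux, which is the case of plane partitions.

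\subsection{New fixed point enumerations}

Our answer is built from $M$ and three more families of numbers. First, let
\[S_+(n,m):=\prod_{1\leq i\leq j\leq n}\frac{i+j+m-1}{i+j-1},\qquad
S_-(n,m):=[m\text{ even}]\prod_{1\leq i<j\leq n}\frac{i+j+m-1}{i+j-1}.\]
Here $[\,\cdot\,]$ is $1$ for a true statement and $0$ for a false one. We set $M$ and $S_\pm$ to zero when an argument is not a nonnegative integer. Second, if $ab$ is even, let
\[R_\pm(a,b,m):=M\big(\lfloor\tfrac a2\rfloor,\lfloor\tfrac b2\rfloor,\lceil\tfrac m2\rceil\big)\,M\big(\lceil\tfrac a2\rceil,\lceil\tfrac b2\rceil,\lfloor\tfrac m2\rfloor\big).\]
If $a=2p+1$ and $b=2q+1$, let
\begin{align*}
R_+(a,b,m)&:=M(p+1,q,m/2)\,M(p,q+1,m/2),\\
R_-(a,b,2k)&:=\tfrac{p+q+2k+1}{p+q+k+1}\,M(p,q,k)\,M(p+1,q+1,k),\\
R_-(a,b,2k+1)&:=2M(p,q,k+1)\,M(p+1,q+1,k).
\end{align*}
Third, for a sign $\theta$, let
\begin{align}
K_{\theta,-\theta}(n,m)&:=M(\lceil n/2\rceil,\lfloor n/2\rfloor,m/2),\notag\\
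K_{\theta,\theta}(2p,m)&:=S_\theta(p,\lceil m/2\rceil)\,S_\theta(p,\lfloor m/2\rfloor),\notag\\
K_{\theta,\theta}(2p+1,2k+1)&:=2S_\theta(p,k+1)\,S_\theta(p+1,k),\notag\\
K_{\theta,\theta}(2p+1,2k)&:=S_\theta(p,k)\,S_\theta(p+1,k)+S_\theta(p,k+1)\,S_\theta(p+1,k-1).\label{eq:sum}
\end{align}

Now let $N=rd$. For $c\in\ZZ/r\ZZ$, let $b_c$, $m_c$, $a_c$ be the numbers of integers congruent to $c$ in the intervals
\[[-b,-1],\qquad[0,m-1],\qquad[m,m+a-1],\]
respectively. Put $M_c:=M(a_c,b_c,m_c)$. Put $\theta_c:=-1$ if $m$ is odd and $m_c$ is even, and $\theta_c:=1$ otherwise. If $r$ divides $a$ or $m$, then $a_c+b_c=d$, and $(a_c,b_c,m_c)$ is unchanged by the involution $c\mapsto\bar c:=a+m-1-c$. In that case we write
\[\Pi(u_c\,;v_c):=\prod_{\{c,\bar c\}:\ c\neq\bar c}u_c\ \prod_{c=\bar c}v_c,\]
with one factor $u_c$ for each unordered pair.

\begin{Theorem}\label{thm:main}
Let $H$ be a subgroup of $G$, and write $H\cap\langle\Pro\rangle=\langle\Pro^d\rangle$ with $N=rd$. Up to conjugacy, $H$ is generated by $\Pro^d$ and the elements in one row of the following table, for some sign $\varepsilon$. If $r$ divides neither $a$ nor $m$, then $H$ fixes no element of $\PP^m(a\times b)$. Otherwise the number of fixed points is as shown.
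\[\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l|l}
&\text{setting}&\text{further generators}&\text{number of fixed points}\\ \hline
1&\text{any }a,b,d&\text{none}&\prod_cM_c\\
2&&\Co_\varepsilon&\Pi\big(M_c\,;R_{\varepsilon\theta_c}(a_c,b_c,m_c)\big)\\ \hline
3&a=b=n,&\Tc&\Pi\big(M_c\,;S_-(\nu,m_c)\big)\\
4&d=2\nu&\Tc\cdot\Pro^\nu&\Pi\big(M_c\,;S_{\theta_c}(\nu,m_c)\big)\\
5&&\Tp_\varepsilon&\prod_cS_\varepsilon(\nu,m_c)\\
6&&\Tc\text{ and }\Tp_\varepsilon&\Pi\big(S_\varepsilon(\nu,m_c)\,;K_{-,\varepsilon}(\nu,m_c)\big)\\
7&&\Tc\cdot\Pro^\nu\text{ and }\Tp_\varepsilon&\Pi\big(S_\varepsilon(\nu,m_c)\,;K_{\theta_c,\varepsilon}(\nu,m_c)\big)\\ \hline
8&a=b=n,&\text{one of }\Tc,\ \Tp_\varepsilon&M(\nu+1,\nu,\frac mr)^{r/2}\\
9&d=2\nu+1&\Tc\text{ and }\Tp_\varepsilon&M(\nu+1,\nu,\frac mr)^{\lfloor r/4\rfloor}R_+(\nu+1,\nu,\frac mr)^{\odd n}
\end{array}\]
\end{Theorem}

In view of the ten symmetry classes, one might expect every subgroup to have a product formula. This fails for exactly one family.

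\begin{Corollary}\label{cor:product}
The count in Theorem~\ref{thm:main} is a product formula, unless $a=b=n$ is odd, $m$ is even, and $H$ is conjugate to $\langle\Tp,\Co\cdot\Pro^\nu\rangle$ for a divisor $\nu\geq3$ of $n$. For each such $H$, the count at $m=2rk$ is a polynomial in $k$ with a root outside $\mathbb{Q}$.
\end{Corollary}

\begin{Example}
The number of symmetric plane partitions in $\PP^{2k}(3\times3)$ fixed by $\Co\cdot\Pro^3$ is
\[K_{+,+}(3,2k)=\tfrac16(k+1)(k+2)(2k^2+6k+3).\]
For $k=1,2,3$ this gives $11$, $46$, $130$.
\end{Example}

The proof rests on a geometric model. The \emph{rank} of a polynomial $\sum F_{ij}x^iy^j$ means the rank of the matrix $(F_{ij})$. For a polynomial $P$ of degree $N$, define
\[X(P):=\big\{f\in\CC[x,y]:\ \deg_xf\leq a,\ \deg_yf\leq b,\ f(x,x)=P(x),\ \operatorname{rank}\big((x-y)^{m-1}f\big)\leq m\big\}.\]

\begin{Theorem}\label{thm:model}
For each sign $\varepsilon$ there is a bijection $X(x^N+\varepsilon)\to\PP^m(a\times b)$ under which the maps
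\[\rho f:=f(\zeta x,\zeta y),\qquad\kappa f:=\varepsilon x^ay^bf(1/x,1/y),\qquad\sigma f:=f(y,x)\quad(\text{if }a=b)\]
become $\Pro^{-1}$, $\Co_\varepsilon$ and $\Tc$, respectively.
\end{Theorem}

When $m=1$, the points of $X(P)$ are the products $u(x)v(y)$ with $uv=P$ and $\deg u=a$, and we recover the usual action on $a$-element subsets of an $N$-gon. For general $m$ we follow Purbhoo's idea~\cite{Pur2} of placing the roots of a Wronskian on a regular polygon. The new ingredient is the set $X(P)$. It gathers the tableaux of all contents into one linear section of a determinantal variety, and this turns fixed point counts into degrees of smaller determinantal varieties.

\subsection{Rowmotion}\label{sec:introrow}

For a finite poset $Q$, let $\PP^m(Q)$ be the set of order-preserving maps $Q\to\{0,\dots,m\}$. \emph{Rowmotion} $\Row$ toggles at all elements of $Q$, from the top down. On the rectangle, Hopkins~\cite[Lemmas 4.2, 4.5, 4.10]{Hop}, extending work of Striker and Williams, gives a bijection $D$ with
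\begin{equation}\label{eq:conj}
D\,\Row\,D^{-1}=\Pro,\qquad D\,\Co\,D^{-1}=\Co\cdot\Pro^{a+1},\qquad D\,\Tp\,D^{-1}=\Tc\cdot\Pro^n,
\end{equation}
the last when $a=b=n$. So Theorem~\ref{thm:main} also covers every subgroup of $\langle\Row,\Co,\Tp\rangle$. The model further gives a short proof of \cite[Conjectures 5.1--5.3]{Hop}.

\begin{Theorem}\label{thm:csp}
In each of the following cases, and for all $n,m\geq1$ and $k\in\ZZ$, the number of elements of $\PP^m(Q)$ fixed by $\Row^k$ is $\mathcal F(e^{2\pi\ii k/h})$.
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|l}
Q&h&\mathcal F(q)\\ \hline
\text{shifted staircase of size }n&2n&\prod_{1\leq i\leq j\leq n}(1-q^{i+j+m-1})/(1-q^{i+j-1})\\
\text{staircase }\Phi^+(A_n)&2n+2&\prod_{1\leq i\leq j\leq n}(1-q^{i+j+2m})/(1-q^{i+j})\\
\text{root poset }\Phi^+(B_n)&4n&\prod_{1\leq i,j\leq n}(1-q^{2(i+j+m-1)})/(1-q^{2(i+j-1)})
\end{array}\]
\end{Theorem}

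The case $m=1$ is due to Rush--Shi~\cite{RS} and Armstrong--Stump--Thomas~\cite{AST}. For $m=2$, Hopkins, Kim and Pfannerer~\cite{HKP} proved the staircase case, and Rush~\cite{Rush} treated all minuscule posets, which include the shifted staircase. Rush also reports \cite[Section 1.1]{Rush} that GPT~5.6 Sol, under his guidance, has confirmed the minuscule conjecture for all $m$. We have not seen that argument. We claim no priority for the first line of Theorem~\ref{thm:csp}, nor for the third, which follows from it \cite[Remark 5.16]{Hop}. For the triangular posets, all these statements concern subgroups of the abelian group $\langle\Pro,\Tc\rangle$. They do not address the groups with reflections in rows 2 and 5--9 of Theorem~\ref{thm:main}.

\section{Plane partitions and matrices of low rank}

This section proves Theorem~\ref{thm:model}.

\subsection{Background on tableaux and Wronskians}

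As in \cite[Proposition A.9]{Hop}, identify $\PP^m(a\times b)$ with the set of semistandard tableaux having $a$ rows, $m$ columns and entries in $\{1,\dots,N\}$. Then $\Pro$ is jeu de taquin promotion and $\Co$ is evacuation. The map $\Tc$ replaces each column by its complement in $\{1,\dots,N\}$ and reverses the order of the columns.

Let $\sh_T[i,j]$ be the shape of the rectification of the entries $i,\dots,j$ of $T$. The shapes $\sh_T[1,k]$ determine $T$. For $1\leq k<N$, the descriptions above give
\begin{equation}\label{eq:shapes}
\begin{gathered}
\sh_{\Pro^{-1}T}[1,k]=\sh_T[2,k+1],\qquad \sh_{\Co\,T}[1,k]=\sh_T[N+1-k,N],\\
\sh_{\Tc\,T}[1,k]=\text{the complement of $\sh_T[1,k]$ in the $k\times m$ rectangle}.
\end{gathered}
\end{equation}

Let $\Gr$ be the Grassmannian of $m$-dimensional spaces of polynomials of degree less than $a+m$. The Wronskian defines a finite morphism $\Wr\colon\Gr\to\mathbb P^{am}$ that commutes with M\"obius transformations~\cite{EH}. Let $e_1<\dots<e_m$ be the orders of vanishing at a point $z$ of the nonzero elements of $U\in\Gr$. Let $\lambda(U,z)$ be the partition whose \emph{columns} have lengths $e_l-l+1$. It fits in the $a\times m$ rectangle, and its size is the order of $\Wr(U)$ at $z$. The Schubert variety $\Omega_\lambda(z):=\{U:\lambda(U,z)\supseteq\lambda\}$ is irreducible of codimension $|\lambda|$.

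\begin{Theorem}[Mukhin--Tarasov--Varchenko \cite{MTV}]\label{thm:mtv}
If $z_1,\dots,z_k$ are distinct real numbers and $\sum_i|\lambda^i|=am$, then the varieties $\Omega_{\lambda^i}(z_i)$ meet transversally, and all points of their intersection are real.
\end{Theorem}

By a M\"obius transformation, transversality also holds for distinct points on the unit circle. Let
\[\Delta_\ell:=\{\phi\in\mathbb R^\ell:\ \phi_1\leq\dots\leq\phi_\ell\leq\phi_1+2\pi\},\qquad z_j:=e^{\ii\phi_j}.\]
Say that $\phi$ has \emph{type} $[i,j]$ if $\phi_i=\dots=\phi_j$ and no other coordinate is congruent to these modulo $2\pi$. An interior point has type $[i,i]$ for every $i$.

The next statement is a form of the correspondence of Eremenko--Gabrielov~\cite{EG} and Purbhoo~\cite{Pur1}. Appendix~\ref{app} proves it in our conventions.

\begin{Proposition}\label{prop:syt}
There are continuous maps $V_Q\colon\Delta_{am}\to\Gr$, indexed by the standard tableaux $Q$ of shape $a\times m$, such that $\Wr(V_Q(\phi))$ has roots $z_1,\dots,z_{am}$, and $\lambda(V_Q(\phi),z_i)=\sh_Q[i,j]$ whenever $\phi$ has type $[i,j]$.
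\end{Proposition}

For $\phi$ in the interior of $\Delta_N$, let $\mathcal U(\phi)$ be the union of the sets $\bigcap_i\Omega_{(k_i)}(z_i)$ over all $(k_1,\dots,k_N)$ with sum $am$. Here $(k)$ is a single row, and the union is disjoint. By Theorem~\ref{thm:mtv} and Pieri's rule, $\#\mathcal U(\phi)=M(a,b,m)$. By transversality these sets form a covering space of the interior of $\Delta_N$. The base is convex, so there are exactly $M(a,b,m)$ continuous sections.

Let $T\in\PP^m(a\times b)$ have content $(k_1,\dots,k_N)$ and standardization $Q$. For $\phi\in\Delta_N$, define $U_T(\phi)$ by repeating each $\phi_i$ exactly $k_i$ times and applying $V_Q$. Rectification commutes with standardization, so
\begin{equation}\label{eq:label}
\lambda(U_T(\phi),z_i)=\sh_T[i,j]\qquad\text{if $\phi$ has type }[i,j].
\end{equation}
Taking $i=j$ shows that $U_T$ is a section of $\mathcal U$. Taking $i=1$ shows that the boundary values of this section determine $T$. By counting, \emph{every continuous section of $\mathcal U$ equals $U_T$ for exactly one $T$}.

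\subsection{A linear section of the determinantal variety}

Let $E$ be the space of polynomials $F(x,y)$ with $\deg_xF<a+m$ and $\deg_yF<b+m$, viewed as matrices. The column space of $F$ consists of polynomials in $x$, and its row space of polynomials in $y$. Let $Y\subseteq E$ be the cone of matrices of rank at most $m$. It has codimension $ab$, it is smooth at the matrices of rank $m$, and by Giambelli's formula its degree is $M(a,b,m)$; see~\cite{HT}.

We identify $f$ with $F=(x-y)^{m-1}f$. Then $X(P)=Y\cap\Lambda_P$, where the affine space $\Lambda_P$ is a translate of the $ab$-dimensional space
\[L:=\{(x-y)^mg:\ \deg_xg<a,\ \deg_yg<b\}.\]

\begin{Lemma}\label{lem:low}
Let $F=(x-y)^{m-1}f\in Y$ be nonzero, and let $z\in\CC$. Suppose that the expansion of $f$ in $x-z$ and $y-z$ begins in total degree $k$. Then $F$ has rank $m$, and $f(x,x)$ vanishes to order exactly $k$ at $z$. If the column space of $F$ has orders $e_1,\dots,e_m$ at $z$, then the row space has orders $m+k-1-e_1,\dots,m+k-1-e_m$. In particular, $Y\cap L=\{0\}$.
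\end{Lemma}

\begin{proof}
Translate so that $z=0$, and let $f_k$ be the lowest homogeneous part of $f$. The polynomial
\[F_0:=(x-y)^{m-1}f_k=\lim_{t\to0}t^{1-m-k}F(tx,ty)\]
has rank $p\leq\operatorname{rank}F\leq m$. Being homogeneous, it has exactly $p$ terms. By the Vandermonde determinant, $F_0(x,1)$ then vanishes at $x=1$ to order at most $p-1$. Hence $p=m$ and $f_k(1,1)\neq0$.

If $x^ey^{e'}$ is one of the $m$ terms of $F_0$, then the coefficient of $y^{e'}$ in $F$ has order $e$, and the coefficient of $x^e$ has order $e'$. This gives all the orders of the column and row spaces.
\end{proof}

\begin{Proposition}\label{prop:trans}
Let $\phi$ be an interior point of $\Delta_N$, and let $P=\prod_i(x-z_i)$. Then $Y$ and $\Lambda_P$ meet transversally, and taking column spaces is a bijection $X(P)\to\mathcal U(\phi)$.
\end{Proposition}

\begin{proof}
Let $U\in\mathcal U(\phi)$ have basis $u=(u_1,\dots,u_m)$ and Wronskian $W$. We multiply the classical Cauchy kernel of $U$ by $P(y)$:
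\begin{equation}\label{eq:kernel}
F(x,y):=(m-1)!\,\frac{P(y)}{W(y)}\det\big(u(y),u'(y),\dots,u^{(m-2)}(y),u(x)\big).
\end{equation}
This does not depend on the basis. The determinant equals $\sum_l\pm u_l(x)W_l(y)$, where $W_l$ is the Wronskian with $u_l$ omitted.

Choose a basis with orders $e_1<\dots<e_m$ at $z_i$. Since $\lambda(U,z_i)$ is a single row, $e_m\leq m$. So $W_l/W$ has order $m-1-e_l\geq-1$ at $z_i$. As $W$ has no roots other than the $z_i$, the function $F$ is a polynomial. Next choose a basis with distinct degrees. These degrees are $a,\dots,a+m-1$, because $\deg W=am$. So $W_l/W$ has degree at most $m-1-a$, and $\deg_yF\leq b+m-1$. Thus $F\in Y$.

Taylor expansion of $u(x)$ at $x=y$ shows that $F=(x-y)^{m-1}f$ with $f(y,y)=P(y)$. By Lemma~\ref{lem:low}, the column space of $F$ is all of $U$.

We have found $M(a,b,m)=\deg Y$ distinct points of $Y\cap\Lambda_P$. Since $Y\cap L=\{0\}$, the intersection has no points at infinity, and so is finite. By B\'ezout's theorem there are no further points, and each point is transverse.
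\end{proof}

\subsection{Behavior of the symmetries}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $f_T(\phi)$ be the point of $X(\prod_i(x-z_i))$ with column space $U_T(\phi)$. It is continuous in $\phi$ by \eqref{eq:kernel}. Put $\phi^0_j:=(2j-1)\pi/N$ if $\varepsilon=1$, and $\phi^0_j:=2j\pi/N$ if $\varepsilon=-1$. Our bijection is $f_T(\phi^0)\leftrightarrow T$.

Consider the following two homeomorphisms of $\Delta_N$:
\[\gamma\phi:=(\phi_2,\dots,\phi_N,\phi_1+2\pi),\qquad\iota\phi:=(2\pi-\phi_N,\dots,2\pi-\phi_1).\]
Write $U^*:=\{x^{a+m-1}u(1/x):u\in U\}$. Both $\phi\mapsto U_T(\gamma^{-1}\phi)$ and $\phi\mapsto U_T(\iota\phi)^*$ are continuous sections of $\mathcal U$. Reading off their tableaux from \eqref{eq:label} and \eqref{eq:shapes}, we get
\begin{equation}\label{eq:equiv}
U_T(\phi)=U_{\Pro^{-1}T}(\gamma\phi),\qquad U_T(\phi)^*=U_{\Co\,T}(\iota\phi).
\end{equation}

Let $\phi+t$ denote $\phi$ with $t$ added to each coordinate. The space $\{u(e^{\ii t}x):u\in U_T(\phi+t)\}$ varies continuously with $t$ in the finite set $\mathcal U(\phi)$, so it always equals $U_T(\phi)$. Since $\gamma\phi^0=\phi^0+2\pi/N$, the first identity in \eqref{eq:equiv} shows that $\rho$ acts as $\Pro^{-1}$.

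We have $\iota\phi^0=\phi^0$ if $\varepsilon=1$, and $\iota\phi^0=\gamma^{-1}\phi^0$ if $\varepsilon=-1$. So \eqref{eq:equiv} shows that $\kappa$ acts as $\Co$ in the first case, and as $\Pro^{-1}\cdot\Co=\Co_-$ in the second.

Finally let $a=b$. The column space of $\sigma f_T(\phi)$ is a continuous section, so it equals $U_{T'}(\phi)$ for some $T'$. Let $\phi$ tend to a point $\psi$ of type $[1,k]$. Since the closed cone $Y$ meets $L$ only in $0$, the polynomials $f_T(\phi)$ remain bounded, and a subsequence converges. By Lemma~\ref{lem:low}, the limit matrix still has rank $m$. Its column and row spaces are therefore $U_T(\psi)$ and $U_{T'}(\psi)$. The same lemma says that their partitions at $e^{\ii\psi_1}$ are complementary in the $k\times m$ rectangle. By \eqref{eq:label} and \eqref{eq:shapes}, $T'=\Tc\,T$.
\end{proof}

Exchanging the row and column spaces of \eqref{eq:kernel} is a version of the duality on spaces of polynomials studied in~\cite{LMV}.

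\section{Fixed points of subgroups}

This section proves Theorem~\ref{thm:main} and Corollary~\ref{cor:product}.

\subsection{Fixed points as degrees}

Fix $\varepsilon$, and write $X=Y\cap\Lambda$ for $X(x^N+\varepsilon)$. Let $F^*$ denote the matrix $F$ rotated by $180^\circ$. The action of $G$ on $X$ extends to a linear action on $E$ that preserves $Y$, $\Lambda$ and $L$:
\begin{equation}\label{eq:actE}
(\rho F)_{ij}=\zeta^{i+j+1-m}F_{ij},\qquad\kappa F=\varepsilon(-1)^{m-1}F^*,\qquad\sigma F=(-1)^{m-1}F^{\mathsf T}.
\end{equation}
On $L$, in terms of the $a\times b$ coefficient matrix of $g$, the action is
\begin{equation}\label{eq:actL}
(\rho g)_{ij}=\zeta^{i+j+1}g_{ij},\qquad\kappa g=-\varepsilon g^*,\qquad\sigma g=-g^{\mathsf T}.
\end{equation}
Indices start at $0$ in both formulas. The degree of a locally closed cone means the degree of its closure.

\begin{Lemma}\label{lem:degree}
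Let $H\subseteq G$ be a subgroup, and let $Z$ be an irreducible component of the set of rank $m$ matrices in $E^H$. If $\codim_{E^H}Z=\dim L^H$, then $\#(Z\cap X)=\deg Z$. Otherwise $Z\cap X$ is empty. Distinct components are disjoint.
\end{Lemma}

\begin{proof}
The fixed locus of a finite group on a smooth complex variety is smooth, and its tangent spaces are the invariant subspaces. So the components are disjoint. If $F\in Z\cap X$, then $E=T_FY\oplus L$ by Proposition~\ref{prop:trans}, and hence $E^H=T_FZ\oplus L^H$. Thus $Z$ has codimension $\dim L^H$ and meets $\Lambda^H$ transversally at $F$.

Conversely, suppose that $Z$ has this codimension. By averaging, $\Lambda^H$ is nonempty, so it is a translate of $L^H$. The cone $\overline Z$ meets $L^H$ only in $0$. By B\'ezout's theorem it meets $\Lambda^H$ in $\deg Z$ points, counted with multiplicity. These points have rank $m$ by Lemma~\ref{lem:low}. So they lie in $Z$, and they are transverse.
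\end{proof}

For $\theta=\pm1$, consider the square matrices $A$ of size $\nu+\mu$ and rank $\mu$ with $A=\theta A^{\mathsf T}$. There are none if $\theta=-1$ and $\mu$ is odd. Otherwise they form an irreducible cone of codimension $\nu(\nu+\theta)/2$ and degree $S_\theta(\nu,\mu)$. These degrees are classical~\cite{HT}. One also gets them in exactly this form from Lemma~\ref{lem:degree} with $H=\langle\Tp_\theta\rangle$, since $\Tp_\theta$ fixes $S_\theta(\nu,\mu)$ elements of $\PP^\mu(\nu\times\nu)$ by \cite[Theorem 1.7]{Hop}.

\subsection{Determinantal varieties with symmetry}

Let $\alpha,\beta,\mu\geq0$ with $\alpha+\beta\geq1$. Let $\mathcal W$ be the space of $(\alpha+\mu)\times(\beta+\mu)$ matrices fixed by a group of order $w$. For a component $Z$ of the rank $\mu$ locus in $\mathcal W$, define its \emph{excess} by
\[e(Z):=w\codim_{\mathcal W}Z-\alpha\beta.\]

\begin{Lemma}\label{lem:blocks}
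In each case below, every component has excess at least $e^0$, and the components of excess $e^0$ have the total degree shown. In \textup{(b)} and \textup{(d)} we assume $\alpha=\beta=\nu$.
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|l|l}
&\text{conditions on the matrix }A&w&e^0&\text{total degree}\\ \hline
\textup{(a)}&\text{none}&1&0&M(\alpha,\beta,\mu)\\
\textup{(b)}&A=\theta A^{\mathsf T},\text{ or else }A=\theta A^{*\mathsf T}&2&\theta\nu&S_\theta(\nu,\mu)\\
\textup{(c)}&A=\xi A^*&2&-\eta\odd{\alpha\beta}&R_\eta(\alpha,\beta,\mu)\\
\textup{(d)}&A=\theta A^{\mathsf T}=\eta A^{*\mathsf T}&4&(\theta+\eta)\nu+\theta\eta\odd\nu&K_{\theta,\eta}(\nu,\mu)
\end{array}\]
Here $\theta,\eta,\xi$ are signs. In \textup{(c)} we require $\eta=-\xi$ if $\mu$ is even, while $\eta$ is arbitrary if $\mu$ is odd.
\end{Lemma}

\begin{proof}
Cases (a) and (b) were recalled above. The second condition in (b) becomes the first on reversing the order of the columns.

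For (c), let $J$ denote reversal of coordinates, so that $A^*=JAJ$. Use eigenbases for $J$ on the left and for $\xi J$ on the right. These involutions have traces $u=\odd{\alpha+\mu}$ and $v=\xi\odd{\beta+\mu}$. Then $A=A_1\oplus A_2$ with arbitrary $A_i$, and the components are indexed by the ranks $\mu_1+\mu_2=\mu$. Write the size of $A_i$ as $(\alpha_i+\mu_i)\times(\beta_i+\mu_i)$, and put $t=\mu_1-\mu_2$. We have $\alpha_1-\alpha_2=u-t$ and $\beta_1-\beta_2=v-t$. The component therefore has
\[\text{excess }(u-t)(v-t)\qquad\text{and degree }M(\alpha_1,\beta_1,\mu_1)\,M(\alpha_2,\beta_2,\mu_2).\]
A value of $t$ for which no component exists contributes degree zero, by our convention. We now minimize over $t\equiv\mu\pmod2$.

If $\mu$ is even, the minimum is $e^0$. It occurs at $t=0$ only, except when $\alpha\beta$ is odd and $\eta=-1$, in which case it occurs at $t=0,2$.

If $\mu$ is odd and $\alpha\beta$ is even, the minimum is $0$. It occurs when $t$ is a nonzero member of $\{u,v\}$. There are two such values only when $\alpha,\beta$ are even and $\xi=-1$.

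If $\mu$ and $\alpha\beta$ are odd, the minimum is $1$, at $t=\pm1$. This equals $e^0$ for $\eta=-1$. It exceeds $e^0$ for $\eta=1$, in agreement with $R_+=0$.

In every case the degrees add up to $R_\eta$, either directly from its definition or by one of the identities
\begin{gather*}
M(p,q,k+1)M(p+1,q+1,k-1)=\tfrac{k}{p+q+k+1}M(p,q,k)M(p+1,q+1,k),\\
M(p,q-1,k+1)M(p,q+1,k)=\tfrac{q}{p+q}M(p,q,k+1)M(p,q,k).
\end{gather*}
The second identity is to be added to its image under $p\leftrightarrow q$. Both follow by cancellation from
\[M(p,q,k)=\frac{B(p)B(q)B(k)B(p+q+k)}{B(p+q)B(p+k)B(q+k)},\qquad B(j):=\prod_{0\leq i<j}i!.\]

For (d), we have $A=\theta\eta JAJ$. Use the same orthonormal eigenbasis of $J$ on both sides. The eigenspaces have dimensions $\lceil(\nu+\mu)/2\rceil$ and $\lfloor(\nu+\mu)/2\rfloor$. If $\theta\neq\eta$, then $A$ is determined by one arbitrary off-diagonal block, which must have rank $\mu/2$. So $\mu$ is even, the excess is $-\odd\nu$, and the degree is $K_{\theta,-\theta}(\nu,\mu)$. If $\theta=\eta$, then $A=A_1\oplus A_2$ with $A_i=\theta A_i^{\mathsf T}$. If the coranks of the blocks are $\nu_1+\nu_2=\nu$, the excess is $2\theta\nu+(\nu_1-\nu_2)^2$. This is at least $e^0$, with equality exactly when $|\nu_1-\nu_2|\leq1$. Summing the degrees given by (b) over these coranks yields $K_{\theta,\theta}(\nu,\mu)$.
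\end{proof}

\subsection{Proof of the enumeration}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the subgroups.} Let $C:=\langle\Pro^d\rangle$. The quotient $\Gamma:=H/C$ embeds in $G/\langle\Pro\rangle$, which is $\ZZ/2\ZZ$ or $(\ZZ/2\ZZ)^2$. If $\Tc\cdot\Pro^k\in H$, then $d\mid2k$, so we may take $k=0$ or $k=d/2$. Conjugation by a suitable power of $\Pro$ takes a given $\Co\cdot\Pro^k$ to $\Co_\pm$, or a given $\Tp\cdot\Pro^k$ to $\Tp_\pm$, and it fixes $\Pro$ and $\Tc$. So the table lists all subgroups. By Theorem~\ref{thm:model} we may count fixed points in $X$. There $\Tp_\varepsilon=\Tc\cdot\Co_\varepsilon$ acts by $\sigma\kappa F=\varepsilon F^{*\mathsf T}$.

\emph{Step 2: the blocks.} By \eqref{eq:actE}, a matrix is fixed by $C$ exactly when it is supported on the positions with $i+j\equiv m-1\pmod r$. It is then a direct sum of blocks $A_c$ for $c\in\ZZ/r\ZZ$. The block $A_c$ has rows $i\equiv c$ and columns $j\equiv m-1-c$, so its size is $(a_c+m_c)\times(b_c+m_c)$.

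If $F\in X^C$, its lowest homogeneous part is $\varepsilon(x-y)^{m-1}$. So the upper left $m_c\times m_c$ corner of $A_c$ is antitriangular and invertible. The ranks of the blocks add up to $m=\sum_cm_c$, and therefore $\operatorname{rank}A_c=m_c$ for all $c$. The block ranks are constant on each component in Lemma~\ref{lem:degree}, being semicontinuous with constant sum. Hence only the components with block ranks $m_c$ can contribute.

For $H=C$ there is one such component, and its codimension is $\sum_ca_cb_c$. With $0\leq i<a$ and $0\leq j<b$, and congruences modulo $r$, we have
\[\sum_ca_cb_c=\#\{(i,j):i+j+1\equiv-m\},\qquad\dim L^C=\#\{(i,j):i+j+1\equiv0\}.\]
A strip of $r$ consecutive rows or columns contributes equally to all residues. So the two numbers agree if $r\mid a$, and they clearly agree if $r\mid m$. If $r\nmid a$, removing strips leaves an $a'\times b'$ rectangle with $a',b'\geq1$ and $a'+b'=r$. On it, $i+j+1$ takes exactly the values $1,\dots,r-1$. If also $r\nmid m$, the first number is thus larger, and $X^C$ is empty. From now on assume that $r$ divides $a$ or $m$.

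\emph{Step 3: reduction to a trace identity.} The group $\Gamma$ permutes the blocks. The element $\kappa$ sends $c$ to $\bar c$, the elements $\sigma\rho^k$ send $c$ to $m-1-c$, and $\sigma\kappa$ sends $c$ to $c-n$. To give a matrix in $E^H$, we choose for one $c$ in each orbit a block fixed by the stabilizer $\Gamma_c$. So a component $Z$ with block ranks $m_c$ is a product of components $Z_c$, one for each orbit, and its degree is the product of their degrees.

Compute the excess of $Z_c$ with $w=|\Gamma_c|$, and assign the same excess to all classes in its orbit. Summing over all $c\in\ZZ/r\ZZ$, we get
\[|\Gamma|\codim Z=\sum_c\big(a_cb_c+e(Z_c)\big),\qquad|\Gamma|\dim L^H=\sum_ca_cb_c+\sum_{1\neq h\in\Gamma}\tr h,\]
where traces are taken on $L^C$. We will match each block with a case of Lemma~\ref{lem:blocks}, having lower bound $e^0_c$, and verify that
\begin{equation}\label{eq:balance}
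\sum_ce^0_c=\sum_{1\neq h\in\Gamma}\tr h.
\end{equation}
Given this, $Z$ has codimension $\dim L^H$ exactly when $e(Z_c)=e^0_c$ for all $c$. By Lemma~\ref{lem:degree}, $\#X^H$ is then the product over orbits of the total degrees in Lemma~\ref{lem:blocks}. That product is the entry in the table.

The space $L^C$ has as a basis the monomials $g=x^iy^j$ with $r\mid i+j+1$. Using \eqref{eq:actL} and looking at the monomials fixed up to a scalar, we find
\[\tr\kappa=-\varepsilon\odd a[d\text{ even}].\]
If $a=b=n$ and $d$ is odd, then $r$ is even and $r\nmid n$, so $\tr\sigma=\tr\sigma\kappa=0$. If $a=b=n$ and $d=2\nu$, then $n=r\nu$ and
\[\tr\sigma=-\nu\odd r,\qquad\tr\sigma\rho^\nu=\nu\odd r,\qquad\tr\sigma\kappa=\varepsilon n,\qquad\tr\rho^\nu\kappa=\varepsilon\odd n.\]

We need one parity observation. The involution $i\mapsto m-1-i$ of $[0,m-1]$ shows that exactly $\odd m$ of the classes with $2c\equiv m-1$ have $m_c$ odd. If $r$ is odd, there is one class with $2c\equiv m-1$. If $r$ is even, there are two when $m$ is odd and none when $m$ is even. Hence
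\begin{equation}\label{eq:parity}
\theta_c=(-1)^{m-m_c}\ \text{ when }2c\equiv m-1,\qquad\sum_{2c\equiv m-1}\theta_c=\odd r.
\end{equation}

\emph{Step 4: the rows of the table.} In row 1 all blocks are of type (a), and \eqref{eq:balance} is trivial.

In row 2 the blocks with $c\neq\bar c$ are of type (a). Those with $c=\bar c$ are of type (c) with $\xi=\varepsilon(-1)^{m-1}$, and we may take $\eta=\varepsilon\theta_c$. Since $a_c+b_c=d$, both sides of \eqref{eq:balance} vanish for odd $d$. For even $d$ the identity reads
\[\sum_{c=\bar c}\theta_c\odd{a_c}=\odd a.\]
If $r\mid a$, then $a_c=a/r$ and this follows from \eqref{eq:parity}. If $r\mid m$, then each $c=\bar c$ has $\theta_c=1$, and $a_c$ counts the integers congruent to $c$ in $[0,a-1]$. The identity then follows from the involution $i\mapsto a-1-i$.

In rows 3--7 we have $a_c=b_c=\nu$ and $\bar c=m-1-c$. The element $\sigma\kappa$ preserves each block and imposes $A_c=\varepsilon A_c^{*\mathsf T}$. So in row 5 all blocks are of type (b), and both sides of \eqref{eq:balance} equal $\varepsilon n$.

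In rows 3 and 6 we may assume that $m$ is even. Indeed, for odd $m$ the formulas vanish because of the class $c=(m-1)/2$, and $\Tc$ has no fixed points because $\Tc(\pi)_{1,n}=m-\pi_{1,n}$. For even $m$, the element $\sigma$ imposes $A_c=-A_c^{\mathsf T}$ when $c=\bar c$.

In rows 4 and 7, let $c=\bar c$ with $0\leq c<r$. Index the entries of $A_c$ by $(k,l)$, where $i=c+rk$ and $j=c+rl$. We have $m-1-c=c+r(m_c-1)$. So by \eqref{eq:actE} and \eqref{eq:parity}, the element $\sigma\rho^\nu$ imposes
\[(A_c)_{kl}=\theta_c(-1)^{k+l}(A_c)_{lk}.\]
Rescaling the $(k,l)$ entry by $\ii^{k-l}$ turns this into $A_c=\theta_cA_c^{\mathsf T}$. The rescaling preserves both the rank and the condition $A_c=\varepsilon A_c^{*\mathsf T}$.

Put $\delta=-1$ in rows 3 and 6, and $\delta=1$ in rows 4 and 7. In all four rows, the symmetry signs of the blocks with $c=\bar c$ add up to $\delta\odd r$. In rows 3 and 4 these blocks are of type (b) and the others of type (a), so both sides of \eqref{eq:balance} equal $\delta\nu\odd r$. In rows 6 and 7 these blocks are of type (d) with $\eta=\varepsilon$, and the others are of type (b) with sign $\varepsilon$. Both sides of \eqref{eq:balance} then equal
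\[\varepsilon n+\delta\nu\odd r+\delta\varepsilon\odd n.\]

In rows 8 and 9, $r$ is even and $n\equiv r/2\pmod r$. So $r\mid m$, and every class has $m_c=m/r$ and $\{a_c,b_c\}=\{\nu,\nu+1\}$. Neither $\sigma$ nor $\sigma\kappa$ fixes a class. The element $\kappa$ fixes no class if $n$ is even. If $n$ is odd it fixes two classes, which are exchanged by $\sigma$, and in row 9 their blocks are of type (c) with $a_cb_c$ even. All other blocks are of type (a). Both sides of \eqref{eq:balance} vanish, and counting orbits gives the stated formulas.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
The only sum in our formulas is \eqref{eq:sum}. For $\theta=-1$ at most one of its terms is nonzero, and $K_{+,+}(1,2k)=2k+1$. This leaves $K_{+,+}(\nu,m_c)$ with $\nu=2p+1\geq3$ and $m_c$ even. Such a factor occurs only in row 7, with $\varepsilon=\theta_c=1$ and $c=\bar c$. Then $m$ is even and $r$ is odd, which is the stated family.

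For this family and $m=2rk$, the count is the polynomial $S_+(\nu,2k)^{(r-1)/2}K_{+,+}(\nu,2k)$. Put $\omega(k):=\prod_{i=0}^p(k+2i)$. From $S_+(p,k+1)/S_+(p,k)=\prod_{i=1}^p\frac{i+p+k}{2i+k-1}$ we obtain
\[K_{+,+}(2p+1,2k)=S_+(p,k)\,S_+(p+1,k)\,\frac{\omega(k)+\omega(k+1)}{\omega(k+1)}.\]
The polynomial $\omega(k)+\omega(k+1)$ has no integer root. Indeed, exactly one summand vanishes at each integer in $[-2p-1,0]$, and at all other integers the summands have the same sign. Its leading coefficient is $2$, so by Gauss's lemma it has at most one rational root, counted with multiplicity. Its degree is $p+1\geq2$, so it has a root outside $\mathbb Q$.
\end{proof}

\section{Rowmotion for triangular posets}

To get the sieving polynomials of Theorem~\ref{thm:csp} directly, we degenerate $X$ to a graded complete intersection. Comparing a reduced fiber with a graded one is a familiar route to cyclic sieving, going back to the use of Springer's theory in~\cite{RSW}.

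\begin{Proposition}\label{prop:ci}
Let $a=b=n$. Let $H$ and $I\subseteq\{1,\dots,n\}^2$ be one of the following:
\begin{enumerate}
\item[\textup{(i)}] $H=\langle\Tc\cdot\Pro^n\rangle$ and $I=\{i\leq j\}$;
\item[\textup{(ii)}] $H=\langle\Tc\rangle$ and $I=\{i<j\}$, with $m$ even;
\item[\textup{(iii)}] $H=\langle\Tc,\Pro^n\rangle$ and $I=\{i<j:\ i+j\text{ odd}\}$, with $m$ even.
\end{enumerate}
Then the number of elements of $\PP^m(n\times n)$ fixed by $H$ and by $\Pro^k$ is the value at $q=\zeta^k$ of the polynomial
\begin{equation}\label{eq:hilb}
\prod_{(i,j)\in I}\frac{1-q^{i+j+m-1}}{1-q^{i+j-1}}.
\end{equation}
\end{Proposition}

\begin{proof}
Introduce variables $t$ and $v_{ij}$, and set
\[f:=x^ny^n+t+(x-y)\sum_{1\leq i,j\leq n}v_{ij}\,x^{n-i}y^{n-j}.\]
Give $x$ and $y$ weight $1$, give $v_{ij}$ weight $i+j-1$, and give $t$ weight $2n$. Then $F=(x-y)^{m-1}f$ is homogeneous of weight $2n+m-1$. The lower right $m\times m$ corner of $F$ is antitriangular, with nonzero constants on its antidiagonal. So $F$ has rank at most $m$ exactly when the $n\times n$ Schur complement of this corner vanishes.

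Let $h_{ij}\in\CC[t,v]$ be the entry of the Schur complement in row $n-i$ and column $n-j$. It is homogeneous of weight $i+j+m-1$. At $t=1$ the equations $h_{ij}=0$ define $X=X(x^{2n}+1)$, and by Proposition~\ref{prop:trans} they define it as a reduced scheme. At $t=0$ any solution has $f(x,x)=x^{2n}$. Lemma~\ref{lem:low} then says that $f$ has no terms of degree below $2n$, so $v=0$.

Pullback by $\rho^{-1}$ multiplies a function of weight $w$ by $\zeta^w$. Pullback by $\sigma$ sends $v_{ij}$ to $-v_{ji}$ and $h_{ij}$ to $(-1)^{m-1}h_{ji}$. So on the subspace fixed by $H$ we have:
\begin{enumerate}
\item[(i)] $v_{ij}=(-1)^{i+j}v_{ji}$ and $h_{ij}=(-1)^{i+j}h_{ji}$;
\item[(ii)] $v_{ij}=-v_{ji}$ and $h_{ij}=-h_{ji}$;
\item[(iii)] the relations in (ii), and $v_{ij}=h_{ij}=0$ for $i+j$ even.
\end{enumerate}
In each case $t$ and the $v_{ij}$ with $(i,j)\in I$ are coordinates on this subspace, and the equations indexed by $I$ imply the others. Let
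\[\mathcal A:=\CC[t,v_{ij}:(i,j)\in I]\big/\big(h_{ij}:(i,j)\in I\big).\]
The $|I|$ equations together with $t$ vanish only at the origin, so they form a regular sequence. Therefore $\mathcal A$ is free over $\CC[t]$, with a homogeneous basis whose weight generating function is \eqref{eq:hilb}.

The ring $\mathcal A/(t-1)$ is a quotient of the ring of functions on the finite set $X$. So it is reduced, and it is the ring of functions on $X^H$. The trace of pullback by $\rho^{-k}$ on this ring counts the fixed points of $\Pro^k$ in $X^H$. In the homogeneous basis, the same trace is \eqref{eq:hilb} at $q=\zeta^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
We use \cite[Lemmas 5.7, 5.9, 5.12]{Hop}, which build on work of Grinberg and Roby. They give $\Row$-equivariant bijections from the three sets $\PP^m(Q)$ to the fixed points of, respectively,
\begin{itemize}
\item $\Tp$ in $\PP^m(n\times n)$;
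\item $\Tp\cdot\Row^{n+1}$ in $\PP^{2m}((n+1)\times(n+1))$;
\item $\langle\Tp,\Row^{2n}\rangle$ in $\PP^{2m}(2n\times2n)$.
\end{itemize}
By \eqref{eq:conj}, these become the three cases of Proposition~\ref{prop:ci}. In the first case \eqref{eq:hilb} is already $\mathcal F(q)$. In the second it becomes $\mathcal F(q)$ on replacing $j$ by $j+1$. In the third, write $\{i,j\}=\{2i'-1,2j'\}$ with $1\leq i',j'\leq n$, so that $i+j-1=2(i'+j'-1)$.
\end{proof}

A noncyclic subgroup of $\ZZ/2n\ZZ\times\ZZ/2\ZZ$ contains every element of order two. So a noncyclic subgroup of $\langle\Row,\Tp\rangle$ has the form $\langle\Tp,\Row^k\rangle$. The first line of Theorem~\ref{thm:csp}, together with \cite[Corollaries 4.3 and 4.11]{Hop}, therefore answers \cite[Question 5.17]{Hop} affirmatively. Corollary~\ref{cor:product} shows exactly where product formulas break down once $\Co$ is added to the group.

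\appendix
\section{Wronskians and jeu de taquin}\label{app}

The argument below follows the ideas of~\cite{EG,Pur1}.

\begin{proof}[Proof of Proposition~\ref{prop:syt}]
Let $\ell=am$. By Theorem~\ref{thm:mtv}, the fibers of $\Wr$ form a trivial covering of the interior of $\Delta_\ell$, with as many sheets as there are standard tableaux. Each sheet extends continuously to $\Delta_\ell$, because its set of limit points over a boundary point is connected and lies in a finite fiber. A finite morphism from an irreducible variety onto a projective space is open in the classical topology. In particular $\Wr$ is open, so the extended sheets cover every fiber over $\Delta_\ell$.

Fix a sheet $V$. The points of type $[i,j]$ form a convex set, on which $\lambda(V(\phi),z_i)$ has constant size $j-i+1$. Schubert conditions are closed, so this partition is constant there. Call it $\lambda[i,j]$. Closedness also shows that $\lambda[i,j]$ grows with the interval. So the chain $\lambda[1,1]\subset\dots\subset\lambda[1,\ell]$ is a standard tableau, which we attach to $V$.

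We show that every standard tableau $\lambda^1\subset\dots\subset\lambda^\ell$ arises. Start with $\phi^\ell=0$ and the unique point $U^\ell$ of $\Omega_{\lambda^\ell}(1)$. Suppose that $U^{k+1}\in\Omega_{\lambda^{k+1}}(1)$ lies over a point $\phi^{k+1}$ of type $[1,k+1]$. Increase its $(k+1)$st coordinate slightly, to get a point $\phi^k$ of type $[1,k]$. The map $\Wr\colon\Omega_{\lambda^k}(1)\to\mathbb P^{\ell-k}$ is open, so there is $U^k\in\Omega_{\lambda^k}(1)$ over $\phi^k$ and close to $U^{k+1}$. If the perturbation is small enough, every sheet through $U^k$ at $\phi^k$ passes through $U^{k+1}$ at $\phi^{k+1}$. A sheet through $U^1$ at $\phi^1$ then has the given tableau. By counting, sheets correspond bijectively to standard tableaux, and this defines $V_Q$.

It remains to show that $\lambda[i,j]=\sh_Q[i,j]$. By Fomin's growth rule for jeu de taquin \cite[Appendix A1.2]{EC2}, it suffices to prove the following: if $\lambda[i,j]/\lambda[i+1,j-1]$ consists of two boxes not sharing an edge, then $\lambda[i,j-1]\neq\lambda[i+1,j]$.

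Transform the circle to the real line. Put the points numbered $i+1,\dots,j-1$ at $0$, the points $i$ and $j$ at $w\leq0$ and $w'\geq0$, and all other points at $\infty$. On this family the space $U=V(\phi)$ is real, being a limit of real spaces. The partition $\lambda(U,\infty)$ is constant, so the degrees of the elements of $U$ are constant. At $w=w'=0$ the Wronskian is a monomial, so these degrees are the orders associated with $\lambda[i,j]$.

For $w<0<w'$, let $e_1<\dots<e_m$ be the orders of $U$ at $0$, which are those associated with $\lambda[i+1,j-1]$. The degrees are obtained by increasing two of them, $e_p$ and $e_q$, by one. As the two boxes share no edge, neither $e_p+1$ nor $e_q+1$ is an order. For each $l$, a dimension count gives a nonzero element of $U$ of order at least $e_l$ and degree at most the $l$th degree. Hence $U$ has a basis
\[x^{e_p}+sx^{e_p+1},\qquad x^{e_q}+s'x^{e_q+1},\qquad x^{e_l}\quad(l\neq p,q),\]
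where $s$ and $s'$ are real and continuous in $(w,w')$. A Wronskian of increasing monomials has a positive coefficient. So, up to a power of $x$,
\[\Wr(U)=1+(c_1s+c_2s')x+c_3ss'x^2\qquad\text{with }c_1,c_2,c_3>0.\]
Thus $c_3ss'=1/(ww')<0$ and $c_1s+c_2s'=-1/w-1/w'$. The signs of $s$ and $s'$ are constant, say $s>0>s'$. As $w\to0$ with $w'$ fixed, $s\to+\infty$, so $\lambda[i,j-1]$ adds the box belonging to $p$. As $w'\to0$ with $w$ fixed, $s'\to-\infty$, so $\lambda[i+1,j]$ adds the box belonging to $q$. The two partitions therefore differ.
\end{proof}

\end{document}
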